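# An Assmus–Mattson theorem for arbitrary sets of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Assmus–Mattson theorem of Tang, Ding and Xiong requires the dual code to hold t-designs at a full initial segment of weights. We remove this restriction. The weights known to hold designs may lie anywhere, in the code and in its dual, and only their number matters. The result also covers q-ary designs. It follows from a new uncertainty principle for the MacWilliams transform, proved p-adically, whose linear term is optimal for every prime power q. We also determine exactly when all minors of a Krawtchouk matrix are nonzero.

## 1. Introduction

Throughout, q = pᵉ with p prime, C ⊆ F_qⁿ is a linear code, and C_w is the set of its words of weight w. Intervals are intervals of integers.

We say that C **holds a t-design at w** if, for each k ≤ t, the number of words of C_w whose support contains a given k-set depends only on k. It **holds a q-ary t-design at w** if, for each k ≤ t, the number of words of C_w taking given nonzero values on a given k-set depends only on k. For w ≥ t these are the usual notions, with repeated blocks allowed. Both hold trivially if w = 0 or C_w is empty.

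### Previous results

The Assmus–Mattson theorem [1] was generalized as follows.

**Theorem (Tang–Ding–Xiong [14, Theorem 5.4]).** *Let t < min(d, d^⊥), and let S₀ ⊆ [d, n−t] have s elements. Suppose that C holds t-designs at all weights in [d, n−t] \ S₀, and that C^⊥ holds t-designs at all weights 0, 1, …, s+t−1. Then both codes hold t-designs at all weights.*

Wu and Zhou [17, §3.2] recently proved a q-ary analogue. If C has s nonzero weights, t ≤ d^⊥, and C^⊥ holds q-ary t-designs at all weights up to s+t−1, then C^⊥ does so at all weights.

To my knowledge these are the strongest general criteria of this kind. Like the versions of Bachoc [3], Tanabe [12] and Tanaka [13], they need the lowest weights, with none skipped.

Other sets of weights have been used in two ways.

- Misawa and Tanaka [11] allow arbitrary known weights, but take the rank of a matrix of Krawtchouk values as a hypothesis.
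- For MDS and doubly-extended Reed–Solomon codes, [17] and [18] obtain results from the special structure of those codes.

The obstacle in general is that minors of Krawtchouk matrices can vanish. Such vanishing is also the mechanism behind the sporadic designs studied by Bannai, Miezaki and Nakasora [4, 10].

### New results

Define α and β by the following table.

| q | 2 | 3 | 4 | ≥ 5 |
|---|---|---|---|---|
| (α, β) | (4, 2) | (3, 1) | (2, 1) | (1, 1) |
| 2/(α+β) | 1/3 | 1/2 | 2/3 | 1 |

Put

$$\lambda(x)=\max\{0,\ \lfloor 4\log_q x\rfloor-3\},\qquad \lambda(0)=0.$$

Thus λ is nondecreasing and λ(x) = 0 for x < q. Let D(N) be the least integer D ≥ 0 such that N+1+D is a power of p.

For ordinary t-designs, a **type** is a pair (u, h) with u = 0 and 1 ≤ h ≤ t. For q-ary t-designs, it is a pair of nonnegative integers with 1 ≤ u+h ≤ t. In both cases we require u+2h ≤ n. Theorem 1 and Corollary 2 hold for either kind of design.

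**Theorem 1 (main theorem).** *Let 1 ≤ t ≤ n. Suppose that C holds a t-design at every weight outside a set S, and that C^⊥ does so at every weight outside a set S′. For each type (u, h) put*

$$N=n-u-2h,\qquad a=|S\cap[u+h,\,n-h]|,\qquad b=|S'\cap[u+h,\,n-h]|.$$

*Suppose that for each type one of the following holds, possibly after interchanging S and S′:*

1. *S′ ∩ [u+h, u+h+a−1] = ∅;*
2. *αa + βb + λ(a · min{b, αa + D(N)}) ≤ N+1;*
3. *a + b ≤ N+1, and q ∤ k(N+1−k) for all 1 ≤ k ≤ N.*

*Then C and C^⊥ hold t-designs at all weights.*

Condition 1 contains both earlier theorems. For [14], take S = S₀ ∪ [n−t+1, n] and S′ = [s+t, n], so that a ≤ s+t−h. For [17], let S be the set of nonzero weights of C and take the same S′.

Conditions 2 and 3 are new. They use only the sizes a and b.

**Corollary 2.** *Let 1 ≤ t ≤ n/2.*

*(a) Suppose that C fails to hold a t-design at exactly a weights, and C^⊥ at exactly b weights. Then either a = b = 0 or*

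$$\alpha a+\beta b\ \ge\ n-2t+2-\lambda(ab).$$

*(b) Suppose that C fails at no more than s weights, for example because it has s nonzero weights. Choose M with p^M ≥ n−1, and put*

$$L(s)=\lambda\big(s(\alpha s+p^M-n+2t-1)\big).$$

*Then C and C^⊥ hold t-designs at all weights as soon as C^⊥ holds t-designs at the following number of weights, located anywhere in [t, n−t]:*

- *αs + L(s) weights, if q ≥ 3;*
- *more than 2s + L(s)/2 even weights, if q = 2 and C contains the all-one word;*
- *more than 4s + L(2s)/2 weights of each parity, if q = 2.*

One can always choose M so that L(s) = O(log n). Thus, for q ≥ 3, the dual of an s-weight code holds t-designs either at all weights or at only O(s + log n) weights in [t, n−t].

For the common lengths n = p^M−1, p^M and p^M+1, we have L(s) ≤ λ(s(αs+2t)), which is **independent of n**. If also q ≥ 5 and q > s(s+2t), then **any s dual weights** in [t, n−t] suffice, whereas [14] needs the particular weights t, …, t+s−1.

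The main tool concerns binary forms. For P = Σ Pᵢ x^{N−i} yⁱ, put supp P = {i : Pᵢ ≠ 0} and

$$\widehat P(x,y)=P(x+(q-1)y,\ x-y).$$

The matrix of the map P ↦ P̂ is the Krawtchouk matrix.

**Theorem 3 (uncertainty principle).** *For a nonzero complex form P of degree N, write a = |supp P| and b = |supp P̂|.*

*(a) We always have*

$$\alpha a+\beta b\ \ge\ N+2-\lambda\big(a\cdot\min\{b,\ \alpha a+D(N)\}\big).$$

*(b) The inequality a + b ≥ N+2 holds for every such P if and only if q ∤ k(N+1−k) for all 1 ≤ k ≤ N.*

The first property in (b) says that all minors of the Krawtchouk matrix are nonzero. So (b) is an analogue of Chebotarëv's theorem on the Fourier matrix; see [15].

Theorem 3 also applies to ordinary weight enumerators. Suppose that C and C^⊥ have s and s^⊥ nonzero weights. Applying (a) to both enumerators and adding gives

$$s+s^\perp\ \ge\ \frac{2n}{\alpha+\beta}-O(\log n).$$

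The main term is n/3 for q = 2 and n for q = 5. For comparison, Delsarte's bound $|C|\le\sum_{i\le s}\binom ni(q-1)^i$ from [5], applied to both codes, gives about 0.22n and 0.42n.

**Sources of the method.** The passage from designs to binary forms in Section 4 is the harmonic method of Delsarte [6], Bachoc [3] and Tanabe [12]. Multiplicative characters are used for q-ary designs in [11]. The normalization ⌊m/R⌋! in Lemma 4 is that of Amice's basis for locally analytic functions [2]. The lemma is in the spirit of Lenstra's p-adic root bounds for sparse polynomials [9]. Ward [16] used p-adic arguments with the MacWilliams identities to bound divisible codes.

## 2. A p-adic lemma on sparse polynomials

Let v be the p-adic valuation, with v(0) = ∞. Let R be a power of p, possibly 1. For an integer m ≥ 0 and a finite set E ⊂ Z, put

$$V_R(m)=v(\lfloor m/R\rfloor!),\qquad \|E\|_R=R\cdot\max_r|E\cap(r+R\mathbb Z)|.$$

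Then ‖E‖₁ = |E| and ‖E‖_R ≤ R|E|.

**Lemma 4.** *Let $F(X)=\sum_{\ell\in E}c_\ell X^\ell$ be a nonzero rational polynomial, and write $F(1+z)=\sum_m f_mz^m$. Then the minimum of v(f_m) + V_R(m) is attained at some m < ‖E‖_R.*

*Proof.* Put K = ‖E‖_R/R and write (y)_k = y(y−1)⋯(y−k+1). For 0 ≤ r < R and k ≥ 0, define

$$\mu_{r,k}=\sum_{y:\ Ry+r\in E}c_{Ry+r}\,(y)_k .$$

With U = (1+z)^R − 1, the binomial theorem gives

$$F(1+z)=\sum_{r,k}\mu_{r,k}\,(1+z)^r\,\frac{U^k}{k!}.\tag{1}$$

In particular, the μ_{r,k} are not all zero. Scale F so that their least valuation is 0.

For fixed r, at most K values of y occur. Divide (Y)_k by the monic polynomial having these values as its roots. The remainder lies in Z[Y] and has degree less than K, so it is an integer combination of (Y)₀, …, (Y)_{K−1}. Hence every μ_{r,k} is an integer combination of μ_{r,0}, …, μ_{r,K−1}. It follows that some μ_{r,k} with k < K is a p-adic unit.

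Let Λ be the Z_(p)-module with basis z^m/⌊m/R⌋!, m ≥ 0. It is closed under multiplication by z. Since R is a power of p, we have U = z^R + pH with H ∈ Z[z]. Since v(i!) < i for i ≥ 1,

$$\frac{U^k}{k!}=\sum_{i=0}^k\frac{p^i}{i!}\,H^i\,\frac{z^{R(k-i)}}{(k-i)!}\equiv\frac{z^{Rk}}{k!}\pmod{p\Lambda}.$$

By (1), F(1+z) lies in Λ, and

$$F(1+z)\equiv\sum_k\Big(\sum_{r<R}\mu_{r,k}(1+z)^r\Big)\frac{z^{Rk}}{k!}\pmod{p\Lambda}.$$

For 0 ≤ i < R, the coordinate of the right side at m = Rk+i is the coefficient of zⁱ in the k-th inner sum. For some k < K, that inner sum is nonzero modulo p. Thus all the coordinates ⌊m/R⌋! f_m are p-integral, and one with m < RK is a unit. ∎

## 3. Proof of the uncertainty principle

We apply Lemma 4 on both sides of the transform.

**Proposition 5.** *Let P ≠ 0 be a complex form of degree N, with A = supp P and B = supp P̂. Let R and R′ be powers of p. Then there are j, j′ ∈ [0, N] such that*

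$$\min B\le j<\|A\|_R,\qquad N-j'<\|B\|_{R'},$$

*and*

$$e(j'-j)\ \le\ V_R(j')-V_R(j)+V_{R'}(N-j)-V_{R'}(N-j').\tag{2}$$

*Proof.* The forms supported in A whose transforms are supported in B make up a subspace defined by rational linear equations. A generic rational point of this subspace has supports exactly A and B. So we may assume that P is rational.

Write $P=\sum_m f_m(x-y)^my^{N-m}$. Then

$$\widehat P=\sum_m q^mf_m\,y^m(x-y)^{N-m}.\tag{3}$$

Consequently

$$P(1+z,1)=\sum_m f_mz^m,\qquad \widehat P(1+z,1)=\sum_m q^mf_m\,z^{N-m}.$$

The exponent sets of P(X,1) and P̂(X,1) are N−A and N−B. By Lemma 4:

- some j < ‖A‖_R minimizes v(f_m) + V_R(m);
- some j′ with N−j′ < ‖B‖_{R′} minimizes v(f_m) + em + V_{R′}(N−m).

Both f_j and f_{j′} are nonzero. By (3), min B is the least m with f_m ≠ 0, so min B ≤ j. Finally, minimality gives

$$v(f_j)+V_R(j)\le v(f_{j'})+V_R(j'),$$

$$v(f_{j'})+ej'+V_{R'}(N-j')\le v(f_j)+ej+V_{R'}(N-j).$$

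Adding these inequalities proves (2). ∎

We need two elementary facts about V_R. Put θ = 1/(p−1).

**An estimate.** For integers m ≥ 0 and m′ ≥ R,

$$V_R(m')-V_R(m)\ \le\ \frac{\theta\,(m'-m-1)}{R}+\log_p\big(\lfloor m/R\rfloor+1\big).\tag{4}$$

To prove this, recall Legendre's formula v(k!) = θ(k − σ(k)), where σ is the base-p digit sum. Write σ(k) = (p−1)l + r with 0 ≤ r < p−1. The least integer with this digit sum is (r+1)p^l − 1. By concavity, θr ≤ log_p(r+1). Hence θσ(k) ≤ log_p(k+1), and so

$$V_R(m)\ge\theta\,\frac{m-R+1}{R}-\log_p(\lfloor m/R\rfloor+1).$$

Also σ(k) ≥ 1 for k ≥ 1, so V_R(m′) ≤ θ(m′−R)/R. Subtracting gives (4).

**An identity.** Let D = D(N). For 0 ≤ j ≤ j′ ≤ N,

$$V_R(N-j)-V_R(N-j')=V_R(D+j')-V_R(D+j).\tag{5}$$

Indeed, V_R(m) − V_R(m−1) = max{0, v(m) − v(R)} depends only on v(m). For 1 ≤ k ≤ N, the positive integers N+1−k and D+k add up to a power of p, so they have the same valuation. Summing over j < k ≤ j′ gives (5).

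### Proof of Theorem 3(a)

Put δ = N+2−αa−βb. We may assume δ ≥ 1. Apply Proposition 5 with R = α and R′ = β, which are powers of p. Then j ≤ αa−1 and N−j′ ≤ βb−1. Therefore

$$g:=j'-j\ge\delta,\qquad j'\ge\alpha a\ge\alpha,\qquad N-j\ge\beta b\ge\beta.$$

By (4),

$$V_\alpha(j')-V_\alpha(j)\le\frac{\theta(g-1)}{\alpha}+\log_p a,$$

$$V_\beta(N-j)-V_\beta(N-j')\le\frac{\theta(g-1)}{\beta}+\log_p b.$$

In the second inequality we may replace b by αa + D(N). To see this, use (5) before applying (4), and note that D+j′ ≥ α ≥ β and ⌊(D+j)/β⌋ + 1 ≤ D + αa.

Put b* = min{b, αa + D(N)}. Substituting into (2) and dividing by e gives

$$g\le\rho\,(g-1)+\log_q(ab^*),\qquad\text{where}\quad \rho=\frac{1/\alpha+1/\beta}{e(p-1)}.$$

For q = 2, 3, 4 we have ρ = 3/4, 2/3, 3/4 respectively. For q ≥ 5 we have e(p−1) ≥ 3, so ρ ≤ 2/3. Thus ρ ≤ 3/4 in all cases, and

$$\delta\le g\le4\log_q(ab^*)-3.$$

Since δ is an integer, δ ≤ λ(ab*). ∎

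### Proof of Theorem 3(b)

Suppose that a + b ≤ N+1 for some P. Apply Proposition 5 with R = R′ = 1. Then j ≤ a−1 < N+1−b ≤ j′, and (2) reads

$$e(j'-j)\le\sum_{k=j+1}^{j'}v\big(k(N+1-k)\big).$$

Some summand is therefore at least e. For that k, q divides k(N+1−k).

Conversely, suppose that q divides k(N+1−k), where 1 ≤ k ≤ N. The sums of the k-subsets of [0, N] take every value from $\binom k2$ to $\binom k2+k(N+1-k)$. Choose a k-subset E whose sum is $\binom k2+k(N+1-k)/q$, and put

$$P=\sum_{\ell\in E}\frac{x^\ell y^{N-\ell}}{\prod_{\ell'\in E\setminus\{\ell\}}(\ell-\ell')}.$$

The coefficient f_m in (3) is the divided difference of the polynomial $\binom{Y}{m}$ on E. Hence f_m = 0 for m < k−1, and

$$f_{k-1}=\frac1{(k-1)!},\qquad f_k=\frac{\sum_{\ell\in E}\ell-\binom k2}{k!}=\frac{N+1-k}{q\,(k-1)!}.$$

By (3), the coefficients of P̂ with indices 0, …, k−2 vanish. The coefficient with index k is

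$$q^kf_k-(N+1-k)q^{k-1}f_{k-1}=0.$$

So a = k and b ≤ N+1−k. ∎

## 4. From forms to designs

Extend all multiplicative characters of F_q by χ(0) = 0, and let ε be the trivial one. A **test function** of type (u, h) is

$$\varphi(c)=\prod_{i\in I}\chi_i(c_i)\ \prod_{r=1}^h\big(\varepsilon(c_{i_r})-\varepsilon(c_{j_r})\big).$$

Here |I| = u, the characters χᵢ are nontrivial, and all u+2h coordinates are distinct.

We use the following classical fact on null designs, due to Graver and Jurkat [8]; see also [7].

> Let Ω be a finite set and 1 ≤ h ≤ |Ω|. Consider the functions g on the h-subsets of Ω such that Σ_{T⊃T′} g(T) = 0 for every (h−1)-subset T′. This space is spanned by the *pods*. A pod is given by h disjoint pairs (i_r, j_r). It vanishes unless T contains exactly one point of each pair, and then it equals $(-1)^{|T\cap\{j_1,\dots,j_h\}|}$. If 2h > |Ω|, the space is zero.

**Lemma 6.** *For either kind of design, C holds a t-design at w if and only if $\sum_{c\in C_w}\varphi(c)=0$ for every test function φ of every type.*

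*Proof.* Suppose that the design property holds. Expand φ as a signed sum of 2^h products of characters, each involving u+h ≤ t coordinates. If u = 0, these products have equal sums over C_w, and the signs cancel. If u > 0, each has sum zero by orthogonality of characters.

For the converse, fix I and the χᵢ, with u = |I| ≤ t. In the ordinary case take I = ∅. For T disjoint from I, put

$$g(T)=\sum_{c\in C_w}\prod_{i\in I}\chi_i(c_i)\prod_{i\in T}\varepsilon(c_i).$$

We claim that, for h = |T| ≤ t−u, the value g(T) depends only on h, and is zero if u > 0. For h = 0 this is either trivial or the hypothesis for type (u, 0).

Let h ≥ 1. For every (h−1)-set T′ disjoint from I,

$$\sum_{T\supset T'}g(T)=(w-u-h+1)\,g(T').$$

By induction, the right side is independent of T′ and is zero if u > 0. So there is a constant γ, equal to zero if u > 0, such that g − γ on h-sets lies in the span of the pods.

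The hypothesis says that g is orthogonal to every pod, and constants are also orthogonal to every pod. Since pods are real, g − γ = 0. This proves the claim.

The case I = ∅ is the ordinary design property. For the q-ary property, fix a set of k ≤ t coordinates. Count the words of C_w that are nonzero there according to their values in (F_q^*)^k. By the cases I ≠ ∅, all nontrivial Fourier coefficients of this count vanish, so the count is constant. By the case I = ∅, its total depends only on k. ∎

For φ of type (u, h), put N = n−u−2h and

$$Z_{C,\varphi}=\sum_{c\in C}\varphi(c)\,x^{\,n-h-\mathrm{wt}(c)}\,y^{\,\mathrm{wt}(c)-u-h}.$$

If φ(c) ≠ 0, then wt(c) − u − h is the weight of c on the N coordinates not used by φ. So Z_{C,φ} is a form of degree N. Its coefficient with index i is the sum of φ over C_{i+u+h}.

**Lemma 7.** *$Z_{C^\perp,\bar\varphi}$ is a nonzero constant multiple of $\widehat{Z_{C,\varphi}}$.*

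*Proof.* Apply Poisson summation on F_qⁿ to the summand defining $Z_{C^\perp,\bar\varphi}$. This summand is a product of functions of disjoint sets of coordinates. Their additive Fourier transforms are as follows.

- The factor $\bar\chi_i$ becomes χᵢ times a nonzero Gauss sum.
- The factor $\varepsilon(c_i)-\varepsilon(c_j)=1_{c_j=0}-1_{c_i=0}$ becomes −q times itself.
- On each remaining coordinate, the factor equals x at 0 and y elsewhere. Its transform equals x+(q−1)y at 0 and x−y elsewhere.

Multiplying these and summing over C proves the lemma. ∎

### Proof of Theorem 1

By Lemmas 6 and 7, it suffices to show that Z_{C,φ} = 0 for all test functions φ. By Lemma 7, this assertion for a fixed type is symmetric in C and C^⊥. So we may assume that one of conditions 1–3 holds as written.

Suppose that P = Z_{C,φ} ≠ 0, and let A = supp P and B = supp P̂. By Lemmas 6 and 7,

$$A+u+h\subseteq S\cap[u+h,n-h],\qquad B+u+h\subseteq S'\cap[u+h,n-h].$$

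In particular, |A| ≤ a and |B| ≤ b.

- Condition 1 gives min B ≥ a ≥ |A|. This contradicts Proposition 5 with R = 1.
- Condition 2 contradicts Theorem 3(a), because its left side is nondecreasing in a and b.
- Condition 3 contradicts Theorem 3(b). ∎

### Proof of Corollary 2

Suppose that some weight of C or C^⊥ fails to hold a t-design. By Lemmas 6 and 7, some P = Z_{C,φ} is nonzero. Its type is not (1, 0), because each C_w is invariant under nonzero scalars. Hence its degree satisfies n−2t ≤ N ≤ n−2.

Part (a) now follows from Theorem 3(a), since |supp P| ≤ a and |supp P̂| ≤ b.

For (b), we have |supp P| ≤ s. Since N+1 ≤ p^M, we also have D(N) ≤ p^M−n+2t−1. Theorem 3(a) gives

$$\beta\,|\operatorname{supp}\widehat P|\ \ge\ N+2-\alpha s-L(s).\tag{6}$$

Each weight in [t, n−t] at which C^⊥ holds a t-design gives a zero coefficient of P̂.

If q ≥ 3, then β = 1, and (6) allows at most αs + L(s) − 1 zero coefficients.

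If q = 2 and C contains the all-one word, then C^⊥ has only even weights. So P̂ is supported in one parity class, which has at most N/2+1 indices. By (6), at most 2s + L(s)/2 coefficients in this class vanish.

For a general binary code, the even and odd parts of P̂ are the transforms of (P(x,y) ± P(y,x))/2. These two forms have at most 2s terms each, and one of them is nonzero. Apply the preceding argument to that form, with 2s in place of s.

In each case the hypothesis is contradicted. ∎

## 5. An example, and sharpness

**The codes of [14].** Using Proposition 5 directly can give smaller constants than Corollary 2. Let C be a binary code of length n = 2^m with d^⊥ ≥ 4, whose weights are 0, n and three other even numbers. This includes the codes C(F) in [14] built from bent vectorial functions and from functions with three Walsh values. If nothing is known about the three weights, the theorem of [14] requires a 2-design at dual weight 4.

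*We claim that 2-designs at any four even dual weights w with 4 ≤ w < n/2 force 2-designs at all weights of both codes.*

For type (0, 1), condition 1 of Theorem 1 holds. For type (0, 2), we have N = 2^m−4 and D(N) = 3. Suppose that P = Z_{C,φ} ≠ 0.

The dual code is even and closed under complementation. So it holds 2-designs at ten even weights: 2, n−2, the four given weights, and their complements. Thus |A| ≤ 3 and |B| ≤ N/2−9.

Proposition 5 with (R, R′) = (4, 2), together with (5), gives j ≤ 11 and j′ ≥ 19 with T(j′) ≥ T(j), where

$$T(k)=V_4(k)+V_2(k+3)-k.$$

The values T(0), …, T(11) are 0, 0, −1, −2, −3, −2, −3, −4, −4, −4, −5, −6. The values T(19), …, T(22) are −8, −9, −8, −9. For k ≥ 23, Legendre's formula gives T(k) ≤ −k/4 − 1/2 < −6. This contradiction proves the claim.

**The linear term in Theorem 3(a) is optimal.** For q = 2, 3, 4 and q ≥ 5 respectively, take

$$f=xy(x^4-y^4),\qquad y(x^3-y^3),\qquad y(x^2-y^2),\qquad y(x-y).$$

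These forms are familiar from the invariant theory of self-dual codes. Direct substitution gives f̂ = 8f, 9f, 8f and qf respectively. In each case f has degree α+β. So P = f^m has a = b = m+1 and

$$\alpha a+\beta b=N+\alpha+\beta.$$

Letting m → ∞ shows that neither coefficient can be lowered, even if an error o(N) is allowed. In particular, the fields of orders 2, 3 and 4 are true exceptions.

**Sharpness for actual codes.** The coefficient β in Corollary 2(a) cannot be lowered for any q. For q ≥ 3, the code spanned by a word of weight 1 has a = 1 and b ≤ n. For q = 2, adjoining the all-one word gives 1 ≤ a ≤ 2 and b ≤ n/2, for n ≥ 3. By duality, both coefficients in Corollary 2(a) are therefore optimal when q ≥ 5.

**What remains open.** I do not know whether α is optimal for actual codes when q ≤ 4. Theorem 3(b) shows that the term λ cannot always be omitted from Theorem 3(a), but I do not know its true order of growth.
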